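\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\DeclareMathOperator{\so}{so}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\newcommand{\G}{\mathbb G}
\newcommand{\rst}{{\restriction}}
\title{Sequential order of groups in the Cohen model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shibakov's theorem that,
consistently, groups of intermediate sequential order exist but none of
them is countable. The model is obtained by adding $\omega_2$ Cohen
reals to any model of CH, so $\diamondsuit$ is not needed. The example
is the sum of a countable group and a $\Sigma$-product.
\end{abstract}

\section{Introduction}

Whether the sequential order of a topological group can lie strictly
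between $1$ and $\omega_1$, a question of P.~Nyikos~\cite{Ny}, cannot be
decided in ZFC. A.~Shibakov constructed such a group from CH~\cite{S0}.
Later, building on the solution of Malykhin's problem by M.~Hru\v s\'ak
and U.~A.~Ramos-Garc\'ia~\cite{HRG}, he found a model with no such
groups~\cite{S1}. In~\cite{S} he showed that the answer may depend on
the size of the group: if $\omega_2$ Cohen reals are added to a model of
$\diamondsuit$, then there is an uncountable example and no countable
one. Subsequent work includes countably compact examples from
$\diamondsuit$~\cite{SS} and a consistent classification of countable
sequential groups~\cite{HS}, but we know of no second proof of the
theorem of~\cite{S}.

Both halves of the original proof need considerable preparation. The
countable half quotes a lemma on nowhere dense sets, proved in~\cite{S1}
through a theory of `scaffolds' and their products, and applies it to a
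topology reflected by an elementary submodel. The uncountable group is
generated by a compact space built from a Cohen-indestructible MAD
family. Its topology is the limit of $\omega_1$ many $k_\omega$ group
topologies, obtained from the extension lemmas of~\cite{S2} while
$\diamondsuit$ guesses forcing names.

In this paper we prove the theorem (Theorem~\ref{main}) using only
textbook facts about Cohen forcing. The countable half keeps the outline
of~\cite{S}, which goes back to D.~Barman and A.~Dow~\cite{DB}. Here a
single induction (Lemma~\ref{dense}) replaces the scaffolds, and no
topology is reflected. For the other half we use a different group, a
subgroup of $2^\omega\times2^{\omega_1}$ with the product topology.
There is thus no group topology to construct. One only has to choose
$\omega_1$ subsets of $\omega$, which takes linear algebra over
$\mathbb F_2$ and one density argument.

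\section{Definitions and preliminary lemmas}

All spaces are regular and $T_1$. For an infinite countable set $C$ we
write $C\to x$ if every neighborhood of $x$ contains all but finitely
many points of $C$. For $A\subseteq X$ let $[A]_0=A$, let
$[A]_{\alpha+1}$ be the set of limits of sequences in $[A]_\alpha$, and
take unions at limit ordinals. The space $X$ is \emph{sequential} if
$[A]_1=A$ only for closed $A$. Its \emph{sequential order} $\so(X)$ is
then the least $\alpha\le\omega_1$ such that $[A]_\alpha=\overline A$
for all $A$. The space is \emph{Fr\'echet} if $\so(X)\le1$, and its
sequential order is \emph{intermediate} if $1<\so(X)<\omega_1$. The unit
of a group is $e$, or $0$ in additive notation. The least size of a
dominating family in $\omega^\omega$ is $\mathfrak d$.

We use the following standard facts (see~\cite{Ku}, Chapters VII and
VIII). Let $\G$ be $\Fn(I,2)$-generic over $V$. Cardinals are preserved.
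If $J\subseteq I$ is in $V$, then $V[\G]$ is an
$\Fn(I\setminus J,2)$-generic extension of $V[\G\rst J]$. Every real of
$V[\G]$ lies in $V[\G\rst J]$ for some countable $J\in V$. If $V$
satisfies CH and $|I|\le\omega_1$, then $V[\G]$ satisfies CH. If
$I=\omega_2$, then $\mathfrak d>\omega_1$ in $V[\G]$.

The three lemmas of this section are theorems of ZFC.

\begin{lemma}\label{dense}
Let $N_0\subseteq N_1\subseteq\cdots$ be closed nowhere dense subsets of
a countable space $X$. Suppose that every infinite convergent
$C\subseteq X$ has infinite intersection with some $N_m$. Then for each
$\alpha<\omega_1$, every open $U\subseteq X$ has a dense subset $A$ with
$[A]_\alpha\subseteq U$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take $A=U$. For $\alpha>0$
choose ordinals $\alpha_j<\alpha$, $j\in\omega$, such that each
$\beta<\alpha$ satisfies $\beta\le\alpha_j$ for all large $j$. Write
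$U=\bigcup_{j\in\omega}U_j$ with $U_j$ open and
$\overline{U_j}\subseteq U$. By the inductive hypothesis,
$U_j\setminus N_j$ has a dense subset $A_j$ with
$[A_j]_{\alpha_j}\subseteq U_j\setminus N_j$. The set $A=\bigcup_jA_j$
is dense in $U$. Since $\overline{A_j}\subseteq U$, it is enough to show
that
\[
 [A]_\beta=\bigcup_j[A_j]_\beta\qquad\text{for all }\beta\le\alpha.
\]
This equality holds at $0$ and passes to limit ordinals. Assume it for
some $\beta<\alpha$, and let $x_n\to x$ with $x_n\in[A]_\beta$. For all
large $j$ the set $[A_j]_\beta$ misses $N_j$, so each $N_m$ meets only
finitely many of the sets $[A_j]_\beta$. If each $[A_j]_\beta$ contained
$x_n$ for only finitely many $n$, then $\{x_n:n\in\omega\}$ would be an
infinite convergent set having finite intersection with every $N_m$.
Hence some $[A_j]_\beta$ contains a subsequence, and
$x\in[A_j]_{\beta+1}$.
\end{proof}

The next statement is due to Shibakov (\cite{S1}, Lemma~16 and
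Corollary~2). It now follows at once.

\begin{lemma}\label{avoid}
Let $G$ be a countable nondiscrete sequential group with
$\so(G)<\omega_1$, and let $\mathcal N$ be a countable family of nowhere
dense subsets of $G$. Then some infinite $C\to e$ has finite
intersection with every member of $\mathcal N$.
\end{lemma}

\begin{proof}
Choose closed nowhere dense sets $N_0\subseteq N_1\subseteq\cdots$ so
that each $gN$, where $g\in G$ and $N\in\mathcal N$, lies in one of
them. The conclusion of Lemma~\ref{dense} fails for $\alpha=\so(G)$ and
$U=G\setminus\{e\}$. So there are $g\in G$ and an infinite $D\to g$ with
every $D\cap N_m$ finite. Take $C=g^{-1}D$.
\end{proof}

The last lemma is also known. It is usually obtained by embedding the
sequential fan, as in~\cite{S}. We apply the diagonal argument of
Nyikos~\cite{Ny} directly.

\begin{lemma}\label{frechet}
A countable sequential group with a base $\mathcal U$ at $e$ of size
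less than $\mathfrak d$ is Fr\'echet.
\end{lemma}

\begin{proof}
We must show that $[A]_2=[A]_1$ for all $A$. By translation, it suffices
to prove that $e\in[A]_1$ whenever $x_n\to e$ and $x_n=\lim_mx_{n,m}$
with $x_{n,m}\in A$. Put $y_{n,m}=x_n^{-1}x_{n,m}$, so that
$\lim_my_{n,m}=e$. Fix decreasing closed neighborhoods $O_n$ of $e$ with
intersection $\{e\}$. Dropping finitely many terms for each $n$, assume
that $y_{n,m}\in O_n$ for all $m$.

For $U\in\mathcal U$ choose $f_U\in\omega^\omega$ so that $y_{n,m}\in U$
whenever $m\ge f_U(n)$. Some $f\in\omega^\omega$ exceeds each $f_U$
infinitely often, so $e$ is a cluster point of the sequence
$y_n=y_{n,f(n)}$. This sequence has a convergent subsequence: either
$y_n=e$ infinitely often, or $\{y_n:n\in\omega\}\setminus\{e\}$ is not
closed and sequentiality applies. The limit lies in every $O_n$, so it
is $e$. Along this subsequence $x_{n,f(n)}=x_ny_n\to e$.
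\end{proof}

\section{Countable groups}

The way a small base is found below is that of~\cite{DB}, Theorem~3.1,
adapted to groups in~\cite{S}. We apply Lemma~\ref{avoid} in the final
model, so the intermediate model only has to be closed under one
function.

\begin{lemma}\label{countable}
Let $V$ satisfy CH and let $\G$ be $\Fn(\omega_2,2)$-generic over $V$.
In $V[\G]$, every countable sequential group $G$ with $\so(G)<\omega_1$
is Fr\'echet.
\end{lemma}

\begin{proof}
Assume that $G$ is nondiscrete and has underlying set $\omega$. All
topological notions refer to $V[\G]$. For each sequence
$\vec A=\langle A_n:n\in\omega\rangle$ of subsets of $G$, use
Lemma~\ref{avoid} to choose an infinite $C(\vec A)\to e$ that has finite
intersection with each of those $A_n$ which are nowhere dense.

Each $V[\G\rst\alpha]$, $\alpha<\omega_2$, has only $\omega_1$ reals. So
there are increasing ordinals $\alpha_\xi<\omega_2$, $\xi<\omega_1$,
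such that $C(\vec A)\in V[\G\rst\alpha_{\xi+1}]$ whenever
$\vec A\in V[\G\rst\alpha_\xi]$. Let $W=V[\G\rst\sup_\xi\alpha_\xi]$.
Every real of $W$ lies in some $V[\G\rst\alpha_\xi]$, so $\vec A\in W$
implies $C(\vec A)\in W$.

Let $U$ be a closed neighborhood of $e$. Then $U\in W[H]$ for a filter
$H$ generic over $W$ for a poset $\{p_n:n\in\omega\}$ enumerated in $W$.
Take a name $\dot U\in W$ for $U$ and put
$A_n=\{g\in\omega:p_n\Vdash g\in\dot U\}$. Then $\vec A\in W$. The set
$D=C(\vec A)\cap U$ is a cofinite subset of $C(\vec A)$, so it is in $W$
as well. Some $p_n\in H$ forces $\check D\subseteq\dot U$, and then
$D\subseteq A_n\subseteq U$. By the choice of $C(\vec A)$, the set $A_n$
is not nowhere dense. Thus $\varnothing\ne\Int\overline{A_n}\subseteq U$.

It follows that the sets $OO^{-1}$, where
$O=\Int\overline A\ne\varnothing$ for some $A\subseteq\omega$ in $W$,
form a base at $e$. There are at most $\omega_1<\mathfrak d$ of them, so
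Lemma~\ref{frechet} applies.
\end{proof}

\section{A group of sequential order two}

Let $B$ be the set of finite subsets of $\omega$. It is a vector space
over $\mathbb F_2$ under symmetric difference, and we regard it as a
subgroup of $2^\omega$. Thus $s_i\to\varnothing$ means that
$\min s_i\to\infty$, where $\min\varnothing=\infty$. For
$a\subseteq\omega$ and $s\in B$ let $a\cdot s=|a\cap s|\bmod2$, which is
linear in $s$.

We shall use sets $a_\alpha\subseteq\omega$, $\alpha<\omega_1$, with
three properties:
\begin{enumerate}
\item[(1)] no union of finitely many $a_\alpha$ is cofinite;
\item[(2)] every infinite subset of $\omega$ has infinite intersection
with some $a_\alpha$;
\item[(3)] whenever $s_i\to\varnothing$ in $B$, there are
$\gamma<\omega_1$ and a subsequence along which
$a_\alpha\cdot s_i\to0$ for every $\alpha\ge\gamma$.
\end{enumerate}
Given such sets, define a homomorphism $h:B\to2^{\omega_1}$ by
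$h(s)(\alpha)=a_\alpha\cdot s$. Let $\Sigma$ be the group of all
$z\in2^{\omega_1}$ for which $\supp z=\{\alpha:z(\alpha)=1\}$ is
countable, and put
\[
 G=\{(s,h(s)+z):s\in B,\ z\in\Sigma\}\subseteq2^\omega\times2^{\omega_1}.
\]
With the subspace topology, $G$ is an uncountable Hausdorff topological
group.

\begin{lemma}\label{group}
If {\rm(1)--(3)} hold, then $G$ is sequential and $\so(G)=2$.
\end{lemma}

\begin{proof}
A base at $0$ consists of the sets
\[
 U_{n,F}=\{(s,y)\in G:\min s\ge n,\ y\rst F=0\},
 \qquad n\in\omega,\quad F\subseteq\omega_1\text{ finite}.
\]
Let $E=\{(\{n\},h(\{n\})):n\in\omega\}$, and note that
$h(\{n\})(\alpha)=1$ exactly when $n\in a_\alpha$. By (1),
$0\in\overline E$. By (2), no sequence in $E$ converges to $0$. So $G$
is not Fr\'echet.

It remains to show that $0\in\overline A$ implies $0\in[A]_2$. For all
$n$ and $F$ pick
\[
 x_{n,F}=(s_{n,F},\,h(s_{n,F})+z_{n,F})\in A\cap U_{n,F}.
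\]
Let $\Omega$ be the closed unbounded set of $\delta<\omega_1$ such that
$\supp z_{n,F}\subseteq\delta$ for all $n$ and all finite
$F\subseteq\delta$.

Fix $\delta\in\Omega$, write it as an increasing union of finite sets
$F_n$, and let $(s_n,y_n)=x_{n,F_n}$. Then $s_n\to\varnothing$ and
$y_n(\alpha)\to0$ for $\alpha<\delta$, while
$y_n(\alpha)=a_\alpha\cdot s_n$ for $\alpha\ge\delta$. By (3), along
some subsequence $y_n(\alpha)\to0$ for all but countably many $\alpha$.
A further subsequence converges in the remaining coordinates too. Its
limit is a point $(\varnothing,y^\delta)$ such that $\supp y^\delta$ is
countable and disjoint from $\delta$. This point is in $G$, and hence in
$[A]_1$.

Now choose $\delta_0<\delta_1<\cdots$ in $\Omega$ with
$\supp y^{\delta_k}\subseteq\delta_{k+1}$. These supports are pairwise
disjoint, so $(\varnothing,y^{\delta_k})\to0$. Thus $0\in[A]_2$.
\end{proof}

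The sets $a_\alpha$ are obtained by a linear version of the familiar
construction of a MAD family from $\omega_1$ Cohen reals. As
in~\cite{S} and~\cite{SS}, the terms of each new sequence are chosen to
avoid sums of earlier ones. Cutting $\omega$ into intervals by a tower
is a device known from constructions of $\gamma$-sets~\cite{GM,OT}.

\begin{lemma}\label{family}
After $\omega_1$ Cohen reals are added to any model $M$ of ZFC, there
are sets $a_\alpha$, $\alpha<\omega_1$, satisfying {\rm(1)--(3)}.
\end{lemma}

\begin{proof}
As $B$ is countable, we may present the Cohen reals as functions
$c_\delta:\omega\to B$, $\delta<\omega_1$. Then $c_\delta$ is
$B^{<\omega}$-generic over
$M_\delta=M[\langle c_\beta:\beta<\delta\rangle]$, and every real of the
extension lies in some $M_\delta$. Fix in $M$ an enumeration of $B$ and,
for each $\delta<\omega_1$, finite sets
$F^\delta_0\subseteq F^\delta_1\subseteq\cdots$ with union $\delta$.
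Intervals below are intervals of integers.

By recursion on $\delta$ we define $a_\delta,T_\delta\subseteq\omega$
and $S_\delta\subseteq B$ so that
\begin{enumerate}
\item[(4)] $T_\delta$ is infinite, disjoint from $a_\delta$, and almost
contained in $T_\beta$ for every $\beta<\delta$;
\item[(5)] each member of $S_\delta$ lies strictly between two
consecutive points of $T_\delta$.
\end{enumerate}
For a finite set $F$ of indices already treated, let
$T_F=\bigcap_{\beta\in F}T_\beta$ and let $L_F$ be the linear span of
$\bigcup_{\beta\in F}S_\beta$. Here $T_\varnothing=\omega$ and
$L_\varnothing=\{\varnothing\}$. By (4), $T_F$ is infinite. If $m<n$ are
in $T_F$, then by (5) each generator of $L_F$ is contained in $(m,n)$ or
disjoint from $[m,n]$. Therefore
\[
 w\cap[m,n]=w\cap(m,n)\in L_F
 \quad\text{for $w\in L_F$ and $m<n$ in $T_F$}. \tag{6}
\]

At stage $\delta$ write $F_k=F^\delta_k$. Let $n_0=\min T_{F_0}$, and
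let $n_{k+1}$ be the least point of $T_{F_{k+1}}$ above $n_k$ and above
all members of $c_\delta(k)$. Put $I_k=(n_k,n_{k+1})$. Both endpoints of
$I_k$ are in $T_{F_k}$. Call $k$ \emph{active} if
$c_\delta(k)\subseteq I_k$ and $c_\delta(k)\notin L_{F_k}$. For active
$k$ there is a set $b_k\subseteq I_k$ such that
\[
 b_k\cdot c_\delta(k)=1
 \quad\text{and}\quad
 b_k\cdot w=0\text{ for all }w\in L_{F_k}. \tag{7}
\]
Indeed, take a linear $\varphi:B\to\mathbb F_2$ that vanishes on
$L_{F_k}$ but not at $c_\delta(k)$. The set
$b=\{n\in I_k:\varphi(\{n\})=1\}$ satisfies
$b\cdot s=\varphi(s\cap I_k)$ for all $s\in B$, so it works by (6). Let
$b_k$ be the first subset of $I_k$ satisfying (7) in the enumeration of
$B$, and let $b_k=\varnothing$ for inactive $k$. Put
\[
 T_\delta=\{n_k:k\in\omega\},\qquad
 S_\delta=\{c_\delta(k):k\text{ is active}\},\qquad
 a_\delta=\bigcup_kb_k.
\]
Then (4) and (5) hold. The recursion is absolute, so the sequence of its
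stages below $\delta$ belongs to $M_\delta$.

Genericity is needed only for the following statement:
\begin{enumerate}
\item[(8)] if $s_i\to\varnothing$ in $B$, then some $L_F$ contains $s_i$
for infinitely many $i$.
\end{enumerate}
To prove it, choose $\delta$ with
$\langle s_i:i\in\omega\rangle\in M_\delta$ and consider stage $\delta$.
Suppose that none of the sets $F_k$ is as required. A condition
$p\in B^{<\omega}$ of length $k$ decides $n_k$. For all large $i$ we
have $\min s_i>n_k$ and $s_i\notin L_{F_k}$, and then
$p^\frown\langle s_i\rangle$ forces that $k$ is active and
$s_i\in S_\delta$. By genericity over $M_\delta$, we have
$s_i\in S_\delta$ for infinitely many $i$, so $F=\{\delta\}$ works.

We can now check (1)--(3). Property (1) holds because
$\bigcup_{\beta\in F}a_\beta$ misses the infinite set $T_F$.

For (3), use (8) to pass to a subsequence contained in some $L_F$.
Consider any stage $\delta$ with $F\subseteq\delta$, and fix $j$ with
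$F\subseteq F_j$. By (7), $b_k\cdot s_i=0$ for all $k\ge j$. If
$\min s_i>n_j$, the same is true for $k<j$. Hence
$a_\delta\cdot s_i=\sum_kb_k\cdot s_i=0$ for all large $i$.

For (2), let $Y\subseteq\omega$ be infinite. By (8) there is a finite
$F$ such that $\{n\}\in L_F$ for infinitely many $n\in Y$. Take $F$
minimal under inclusion. It is nonempty, so let $\delta=\max F$ and
$F'=F\setminus\{\delta\}$. Consider stage $\delta$, and fix $j$ with
$F'\subseteq F_j$. By minimality, infinitely many $n\in Y$ satisfy
$n\ge n_j$ and $\{n\}\in L_F\setminus L_{F'}$. We show that every such
$n$ is in $a_\delta$.

Write $\{n\}=w+v$ with $w\in L_{F'}$ and $v\in L_{\{\delta\}}$, and take
$k\ge j$ with $n\in[n_k,n_{k+1}]$. Intersecting $w$ and $v$ with this
interval gives $\{n\}=w'+v'$, where $w'\in L_{F'}$ by (6). Since
$\{n\}\notin L_{F'}$, we have $v'\ne\varnothing$. So $k$ is active and
$v'=c_\delta(k)$. Now (7) gives $b_k\cdot\{n\}=1$, that is,
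$n\in b_k\subseteq a_\delta$.
\end{proof}

The theorem of~\cite{S} follows, with CH in place of $\diamondsuit$ in
the ground model.

\begin{theorem}\label{main}
Let $V$ satisfy CH and let $\G$ be $\Fn(\omega_2,2)$-generic over $V$.
In $V[\G]$ no countable sequential group has intermediate sequential
order, and there is an uncountable sequential group of sequential order
$2$. In particular, the conjunction of these two statements is
consistent with ZFC.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{countable}. The model $V[\G]$ is
obtained by adding $\omega_1$ Cohen reals to
$M=V[\G\rst(\omega_2\setminus\omega_1)]$, so the second follows from
Lemmas~\ref{family} and~\ref{group}.
\end{proof}

The group $G$ has size $\mathfrak c$, whereas the example in~\cite{S}
has size $\omega_1$. To obtain that size, replace $\Sigma$ by the group
of finitely supported $z$. The only point to check in Lemma~\ref{group}
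is that $y^\delta$ can be taken finitely supported for unboundedly many
$\delta\in\Omega$. By the countable chain condition, for a closed
unbounded set of $\delta$ the restriction of $(n,F)\mapsto s_{n,F}$ to
$F\subseteq\delta$ lies in $M_\delta$. For such $\delta\in\Omega$ use
$F_n=F^\delta_n$. The proof of (8) then puts a subsequence of
$\langle s_n:n\in\omega\rangle$ into some $L_F$ with
$F\subseteq\delta+1$, and the proof of (3) gives
$\supp y^\delta\subseteq\{\delta\}$.

The closing remarks of~\cite{S} indicate how to obtain higher countable
sequential orders in the same model, which we have not pursued.
By~\cite{S1} and Lemma~\ref{group}, a family satisfying (1)--(3) cannot
be constructed in ZFC. We do not know whether the Cohen reals can be
replaced by an assumption on cardinal invariants.

\begin{question}
Suppose there is a nonmeager set of reals of size $\omega_1$. Is there a
family satisfying {\rm(1)--(3)}?
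\end{question}

\end{document}
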